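\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\tO}{\tilde O}
\newcommand{\E}{\mathbb E}
\newcommand{\MI}{\mathbb I}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\bias}{\mathrm{bias}}

\title{Weighted Min-Cut: Three Passes Are Necessary and Sufficient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that an $n$-vertex graph with polynomially bounded integer weights arrives as a stream, and that we want its exact minimum cut. Mukhopadhyay and Nanongkai [STOC'20] found it with $\tO(n)$ space in $O(\log n)$ passes. The best later bound, by Kenneth-Mordoch and Krauthgamer [ESA'25], is $\tO(rn^{1+1/r})$ space in $r+2$ passes. We determine the space complexity, up to polylogarithmic factors, for every constant number of passes.
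\begin{itemize}
\item \emph{Three passes} and $\tO(n)$ space suffice, even in turnstile streams.
\item With \emph{two passes} the space complexity is $\tilde\Theta(n^{3/2})$, and the lower bound holds for insertion-only streams. So three passes are necessary for near-linear space. This separates weighted graphs from simple graphs, for which two passes are enough.
\item The \emph{cut-query} model behaves in the same way. The number of queries needed is $\tilde\Theta(n^2)$ in one round, $\tilde\Theta(n^{3/2})$ in two rounds, and $\tilde\Theta(n)$ in three or more.
\end{itemize}
Earlier algorithms spend their passes searching Monge matrices. We avoid this search. The cuts on an antidiagonal of such a matrix cross one another, and because of this, rough estimates of consecutive differences leave only $O(\log n)$ of them as candidates for the global minimum.
\end{abstract}

\tableofcontents

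\section{Introduction}

\paragraph{Min-Cut.}
In the min-cut problem we split the vertices of a weighted undirected graph into two nonempty sides so that the total weight between the sides is as small as possible. Throughout, $n$ is the number of vertices, weights are integers bounded by $n^{O(1)}$, and $\tO$, $\tilde\Omega$, $\tilde\Theta$ suppress polylogarithmic factors. We study two settings. (I) A \emph{streaming} algorithm reads a list of edge updates a few times, and is charged for its passes and its memory. (II) A \emph{cut-query} algorithm asks for the weights of cuts in batches, called rounds, and is charged for its rounds and its queries.

For simple unweighted graphs the streaming problem is well understood. One pass requires $\Omega(n^2)$ bits \cite{Zel11}, two passes and $\tO(n)$ bits suffice \cite{RSW18,ACK19,AD21}, and any constant number of passes requires $\Omega(n\log n)$ bits \cite{Zha26}. The two-pass algorithms contract the graph to $\tO(n)$ edges while keeping the non-singleton min-cuts. Their analysis depends on the graph being simple.

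\paragraph{Weighted Graphs and Monge Matrices.}
Mukhopadhyay and Nanongkai \cite{MN20} gave the first non-trivial exact algorithms for weighted graphs in both settings: $O(\log n)$ passes with $\tO(n)$ space, and $\tO(n)$ cut queries. Starting from Karger's tree packing \cite{Kar00}, they reduce the problem to finding the smallest entry in Monge matrices with $\tO(n)$ rows and columns in total. They search these matrices by divide and conquer, one level per pass. Kenneth-Mordoch and Krauthgamer \cite{KK25} turned this into a tradeoff of $\tO(rn^{1+1/r})$ space in $r+2$ passes. That gives near-linear space in $O(\log n/\log\log n)$ passes, and nothing subquadratic in two or three. We are not aware of an earlier multi-pass lower bound beyond $\Omega(n\log n)$.

\paragraph{Our Results.}
We reduce the number of passes in \cite[Theorem 1.3]{MN20} to three and show that it cannot be reduced further. Our algorithms output a min-cut and its weight with high probability (w.h.p.), meaning probability $1-n^{-c}$ for any desired constant $c$.

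\begin{theorem}\label{thm:upper}
In a turnstile stream, a min-cut can be found w.h.p.\ and in polynomial time
(a) in three passes with $\tO(n)$ space, and
(b) in two passes with $\tO(n^{3/2})$ space.
\end{theorem}

\begin{theorem}\label{thm:lower}
Every two-pass algorithm that finds a min-cut, or computes its weight, with probability at least $2/3$ uses $\Omega(n^{3/2})$ bits of space. This holds for insertion-only streams in which each edge appears once and has weight at most $n^6$.
\end{theorem}

\begin{theorem}\label{thm:query}
The randomized cut-query complexity of weighted min-cut is $\tilde\Theta(n^2)$ in one round, $\tilde\Theta(n^{3/2})$ in two rounds, and $\tilde\Theta(n)$ in three or more rounds.
\end{theorem}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|}
\hline
\textbf{Reference} & \textbf{Passes or rounds} & \textbf{Space or queries}\\ \hline
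\multicolumn{3}{|c|}{Streaming}\\ \hline
\cite{Zel11} & $1$ & $\tilde\Theta(n^2)$\\
\cite{MN20} & $O(\log n)$ & $\tO(n)$\\
\cite{KK25} & $r+2$ & $\tO(rn^{1+1/r})$\\
Here & $2$ & $\tilde\Theta(n^{3/2})$\\
Here & $3$ & $\tilde\Theta(n)$\\ \hline
\multicolumn{3}{|c|}{Cut queries}\\ \hline
\cite{MN20} & not optimized & $\tO(n)$\\
\cite{KK25} & $4r+3$ & $\tO(rn^{1+(1+\log_n w_{\max})/r})$\\
Here & $2$ & $\tilde\Theta(n^{3/2})$\\
Here & $3$ & $\tilde\Theta(n)$\\ \hline
\end{tabular}
\caption{Exact min-cut in graphs with integer weights at most $w_{\max}=n^{O(1)}$.}
\end{table}

\noindent\emph{Other related work:}
The sequential bound of \cite{MN20} has been improved \cite{GMW21}, and a recent preprint reports a randomized linear-time algorithm \cite{GH26}. Lee \cite{Lee26} gives a deterministic algorithm with $\tO(n^{3/2})$ adaptive cut queries. We do not address sequential time or determinism.

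\subsection{Technical Overview}

The first pass follows \cite{MN20}. It produces matrices of cuts, which we call \emph{ladders}, with $\tO(n)$ rows and columns in total, and some entry of some ladder is a min-cut. From there on we use more than the Monge property. The entry we want is no heavier than \emph{any} cut of the graph, including cuts outside its ladder.

\paragraph{One antidiagonal.}
Along an antidiagonal of a ladder, the cut turns like the diameter of a circle: at each step one set of vertices enters and another leaves. Four positions of the diameter divide the vertices into eight parts, and each part is itself a cut. If the four positions are nearly minimum, then almost all the weight between parts joins neighbouring parts. This is a quantitative form of the classical argument behind the circular structure of minimum and near-minimum cuts \cite{DKL76,Ben95}.

We estimate the change in weight at each step with an error proportional only to the weight of certain long edges, those that leave their half of the circle. Call a position \emph{plausible} if the estimates do not show that another position is lighter. If the antidiagonal contains a min-cut, then plausible positions are nearly minimum. So the long edges between them are light, and the estimates there are more accurate still. The total error halves each time we discard the two outermost plausible positions. It is therefore enough to keep $O(\log n)$ plausible positions at each end.

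\paragraph{Three passes and two passes.}
Once the ladders are known, approximate prefix sums give the estimates in the second pass, and the third pass weighs the $\tO(n)$ candidates. To save a pass we must collect the estimates before we know the ladders. A sketch of size $\tO(\sqrt n)$ per vertex does this for any stretch of an antidiagonal that moves $O(\sqrt n)$ vertices. Each antidiagonal splits into $O(\sqrt n)$ such stretches.

\paragraph{The lower bound.}
The first part of the stream encodes a $\Theta(\sqrt n)\times\Theta(n)$ bit matrix, and the min-cut reveals one entry of it. The address of that entry is encrypted. The pads are in the second part of the stream. The third part holds the ciphertext and says which pads were used. An algorithm with $o(n^{3/2})$ bits can decrypt the address only in the middle of its second pass, after its last look at the matrix. The idea of hiding a pointer in the correlation between two inputs comes from the hidden-pointer chasing problem of Assadi, Chen and Khanna \cite{ACK19}.

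\subsection{Organization}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:schema} gives the algorithms in a model-independent form, assuming that the ladders are available, and Section~\ref{sec:packing} constructs the ladders. Section~\ref{sec:models} proves Theorem~\ref{thm:upper} and the upper bounds of Theorem~\ref{thm:query}. Section~\ref{sec:lower} proves the lower bounds, and Section~\ref{sec:open} lists open problems.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.}
The input is $G=(V,E,w)$ with weights in $\{0,\dots,w_{\max}\}$, where $w_{\max}=n^{O(1)}$. For disjoint $X,Y\subseteq V$, let $C(X,Y)$ be the total weight between $X$ and $Y$, and let $\deg(X)=C(X,V\setminus X)$. A cut is a nonempty proper subset of $V$, identified with its complement, and $\lambda$ is the weight of a min-cut. A cut is \emph{near-minimum} if its weight is at most $\frac{17}{16}\lambda$. It \emph{2-respects} a spanning tree if at most two edges of the tree cross it. For sets $A_1,A_2,\dots$ we write $A_{\le i}$, $A_{(a,b]}$ and so on for the corresponding unions, and $A$ for the union of all of them. For a vector $v$ we write $v(X)=\sum_{u\in X}v_u$. Logarithms are to base two.

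\paragraph{Probes.}
A turnstile stream consists of $n^{O(1)}$ integer updates to edge weights, each of magnitude $n^{O(1)}$, that end in a graph as above. A \emph{probe} asks for one value $C(X,Y)$. It takes one $O(\log n)$-bit counter in a pass. It also takes at most three cut queries in a round, because
\begin{equation}\label{eq:probe}
2C(X,Y)=\deg(X)+\deg(Y)-\deg(X\cup Y).
\end{equation}

\paragraph{Two sketches.}
The following lemmas are routine consequences of the Count-Min sketch \cite{CM05} and of CountSketch \cite{CCF04}. Appendix~\ref{app:sketch} proves them. In both, the subsets are random, do not depend on the vector, and are described by a seed of polylogarithmic length.

\begin{lemma}[Prefix sums]\label{lem:prefix}
Let $v$ be a nonnegative vector of dimension at most $n$. From $O(\log^3 n)$ subset sums of $v$ we can w.h.p.\ compute, for every prefix sum of $v$, an interval of length $\|v\|_1/6$ that contains it.
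\end{lemma}

\begin{lemma}[Arbitrary sums]\label{lem:tail}
Let $v$ be a nonnegative vector indexed by $V$. There are $O(\sqrt n\log n)$ subset sums of $v$ with the following property. For any fixed $X,Y\subseteq V$ with $|Y|\le\lceil\sqrt n\rceil$, they w.h.p.\ give an estimate of $v(X)$ with additive error at most $v(V\setminus Y)/20$.
\end{lemma}

\section{A schematic algorithm for min-cut}\label{sec:schema}

\begin{definition}[Ladder]
A \emph{ladder} consists of pairwise disjoint nonempty sets $S_0$, $A_1,\dots,A_p$, $B_1,\dots,B_q$, with $p,q\ge0$, whose union is not all of $V$. Its \emph{size} is $p+q+1$, and its cuts are
\[
S(i,j)=S_0\cup A_{\le i}\cup B_{\le j}\qquad(0\le i\le p,\ 0\le j\le q).
\]
A \emph{cover} is a family of ladders of total size $O(n\log^2n)$ such that some cut of one of the ladders is a min-cut of $G$.
\end{definition}

An \emph{antidiagonal} is the set of entries $(i,j)$ with a given value of $i+j$. The number of antidiagonals of a ladder equals its size. In this section we show how to find a min-cut in a cover, beginning with a single antidiagonal.

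\subsection{When the cuts form a rotation}

\begin{definition}[Rotation]
A \emph{rotation} consists of pairwise disjoint nonempty sets $Z$, $U_1,\dots,U_m$, $W_1,\dots,W_m$, with $m\ge0$, whose union is not all of $V$. Its cuts are $X_k=Z\cup U_{\le k}\cup W_{>k}$ for $0\le k\le m$. For $1\le k\le m$, the \emph{increment} and the \emph{leak} of step $k$ are
\[
\Delta_k=\deg(X_k)-\deg(X_{k-1}),\qquad
\ell_k=C(U_k,V\setminus U)+C(W_k,V\setminus W).
\]
\end{definition}

Any run $X_k=S(i_0+k,j_0-k)$, $0\le k\le m$, of consecutive cuts on an antidiagonal is a rotation. Indeed, take $Z=S(i_0,j_0-m)$, $U_k=A_{i_0+k}$ and $W_k=B_{j_0-k+1}$.

Write $x_k=\deg(X_k)-\lambda\ge0$ for the \emph{excess} of $X_k$.

\begin{lemma}[Octagon inequality]\label{lem:octagon}
If $0\le a<b<c<d\le m$, then $\sum_{b<k\le c}\ell_k\le x_a+x_b+x_c+x_d$.
\end{lemma}

\begin{proof}
Let $Z_0=Z\cup U_{\le a}\cup W_{>d}$, let
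\[
(Z_1,Z_2,Z_3)=(U_{(a,b]},U_{(b,c]},U_{(c,d]}),\qquad
(Z_5,Z_6,Z_7)=(W_{(a,b]},W_{(b,c]},W_{(c,d]}),
\]
and let $Z_4$ contain the remaining vertices. All eight parts are nonempty. Place them around a circle in the order of their indices. Each of $X_a,X_b,X_c,X_d$ is a union of four consecutive parts, starting at $Z_5,Z_6,Z_7,Z_0$ respectively. Hence an edge between parts at cyclic distance $t\in\{1,2,3,4\}$ crosses exactly $t$ of these four cuts. Let $w_t$ be the total weight of such edges. Then
\[
w_1+2w_2+3w_3+4w_4=4\lambda+x_a+x_b+x_c+x_d .
\]
Every part is a cut, so $2(w_1+w_2+w_3+w_4)=\sum_i\deg(Z_i)\ge8\lambda$. Subtracting gives
\[
w_2+2w_3+3w_4\le x_a+x_b+x_c+x_d .
\]
The sum in the lemma equals $C(Z_2,V\setminus U)+C(Z_6,V\setminus W)$. Every edge counted here has distance at least $2$. An edge is counted twice only if it joins $Z_2$ and $Z_6$, and then it has distance $4$. So the sum is at most $w_2+w_3+2w_4$.
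\end{proof}

\begin{definition}[Bracket]
A \emph{bracket} for step $k$ is an interval $[\Delta_k^-,\Delta_k^+]$ that contains $\Delta_k$ and has length at most $\ell_k/3$. Since $\Delta_k$ is an integer, we always round the endpoints inward to integers.
\end{definition}

Let $L=\lceil\log(n^2w_{\max})\rceil+1$. The following procedure makes no probes.

\begin{center}
\fbox{\begin{minipage}{0.9\textwidth}
\textsc{Filter}(a rotation, with a bracket for every step)
\begin{enumerate}
\item Call $k\in\{0,\dots,m\}$ \emph{plausible} if
\[
\sum_{k<t\le k'}\Delta_t^+\ge0\ \text{ for all }k'>k,
\qquad\text{and}\qquad
\sum_{k'<t\le k}\Delta_t^-\le0\ \text{ for all }k'<k.
\]
\item Return the cuts $X_k$ for the $L$ smallest and the $L$ largest plausible indices, or for all of them if there are at most $2L$.
\end{enumerate}
\end{minipage}}
\end{center}

\begin{lemma}\label{lem:filter}
If some cut of the rotation is a min-cut of $G$, then \textsc{Filter} returns a min-cut of $G$.
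\end{lemma}

\begin{proof}
Let $x_{k^*}=0$. The increments between any two indices sum to the difference of their excesses, so $k^*$ is plausible. Put $\omega(a,b)=\sum_{a<t\le b}(\Delta_t^+-\Delta_t^-)$. For a plausible index $k$ we have
\begin{equation}\label{eq:excess}
x_k\le\omega(k,k^*)\ \text{ if }k<k^*,\qquad x_k\le\omega(k^*,k)\ \text{ if }k>k^*.
\end{equation}
In the first case this follows from $-x_k=\sum_{k<t\le k^*}\Delta_t\ge\sum_{k<t\le k^*}\Delta_t^+-\omega(k,k^*)$. In the second it follows from $x_k=\sum_{k^*<t\le k}\Delta_t\le\sum_{k^*<t\le k}\Delta_t^-+\omega(k^*,k)$.

Let $k_1<\dots<k_r$ be the plausible indices, and suppose that $X_{k^*}$ is not returned. Then $k_L<k^*<k_{r+1-L}$. For $1\le h\le L$ let $\omega_h=\omega(k_h,k_{r+1-h})$. By \eqref{eq:excess},
\[
x_{k_h}+x_{k_{r+1-h}}\le\omega_h .
\]
For $h<L$, apply Lemma~\ref{lem:octagon} to $k_h<k_{h+1}<k_{r-h}<k_{r+1-h}$. Together with the bound on the length of a bracket, it gives
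\[
3\omega_{h+1}\le\sum_{k_{h+1}<k\le k_{r-h}}\ell_k\le\omega_h+\omega_{h+1}.
\]
Thus $\omega_{h+1}\le\omega_h/2$. Also $\omega_1\le\frac13\sum_k\ell_k<n^2w_{\max}$, so $\omega_L<1$. Since $\omega_L$ is an integer, it is zero. Hence $x_{k_L}=0$, and $X_{k_L}$ is one of the returned cuts.
\end{proof}

It remains to obtain brackets. We do so in two ways.

\subsection{Probing after the cover is known}

\begin{lemma}\label{lem:after}
Given a cover, one batch of $\tO(n)$ probes w.h.p.\ yields a list of $O(n\log^3n)$ cuts of the cover that includes a min-cut.
\end{lemma}

\begin{proof}
Fix a ladder, and write $M(i,j)=\deg(S(i,j))$. Probe $M(i,0)$ and $M(0,j)$ for all $i$ and $j$. For each $i\geq1$ apply Lemma~\ref{lem:prefix} to the vector $(C(A_i,B_j))_{j=1}^q$, and for each $j\geq1$ apply it to $(C(A_i,B_j))_{i=1}^p$. A subset sum of either vector is a probe. So we make $O(\log^3n)$ probes per unit of size.

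Comparing the contributions of each edge to the two sides shows that
\[
M(i,j)=M(i,0)+M(0,j)-M(0,0)-2C(A_{\le i},B_{\le j}).
\]
Regard a whole antidiagonal as a rotation. Its step $k$ from $(i-1,j)$ to $(i,j-1)$ has $U_k=A_i$ and $W_k=B_j$, and
\[
\Delta_k=\big[M(i,0)-M(i-1,0)\big]-\big[M(0,j)-M(0,j-1)\big]-2C(A_i,B_{<j})+2C(A_{<i},B_j).
\]
The terms in square brackets are known exactly, and the last two terms are multiples of prefix sums. We therefore obtain an interval that contains $\Delta_k$ and has length $\frac13\big(C(A_i,B)+C(B_j,A)\big)$. This is at most $\ell_k/3$, because $B\subseteq V\setminus U$ and $A\subseteq V\setminus W$.

Run \textsc{Filter} on each of the $O(n\log^2n)$ antidiagonals of the cover, and apply Lemma~\ref{lem:filter}.
\end{proof}

\subsection{Probing before the cover is known}

\begin{lemma}\label{lem:before}
There is a random batch of $\tO(n^{3/2})$ probes, depending only on $V$, with the following property. For any fixed cover, the answers w.h.p.\ yield a list of $O(n^{3/2}\log^3n)$ cuts of the cover that includes a min-cut.
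\end{lemma}

\begin{proof}
For each vertex $u$, probe $\deg(u)$ and apply Lemma~\ref{lem:tail} to the vector $(w(u,v))_{v\in V}$, where $w(u,u)=0$.

Let $d=\lceil\sqrt n\rceil$. Give the entry $(i,j)$ of a ladder the label $(\lfloor|A_{\le i}|/d\rfloor,\lfloor|B_{\le j}|/d\rfloor)$. Both coordinates of the label are monotone along an antidiagonal, so the label changes at most $(|A|+|B|)/d\le d$ times. Split each antidiagonal into at most $d+1$ maximal runs of constant label. Every entry lies in a run, and every run is a rotation with $|U|,|W|<d$.

Consider step $k$ of such a rotation. Set $\tau_u=C(u,V\setminus U)$ for $u\in U_k$, and $\tau_u=C(u,V\setminus W)$ for $u\in W_k$. These numbers sum to $\ell_k$. By Lemma~\ref{lem:tail}, with $Y=U$ or $Y=W$, we can estimate $C(u,X)$ to within $\tau_u/20$ for any fixed $X\not\ni u$. In particular, we obtain $\hat\ell_k\in[0.95\,\ell_k,1.05\,\ell_k]$.

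Now pass from $X_{k-1}$ to $X_k$ by moving the vertices of $U_k\cup W_k$ one at a time, in a fixed order. Moving $u$ changes the weight of the cut by $\pm(\deg(u)-2C(u,X))$, where $X$ is the current set without $u$. Summing the estimates gives $\hat\Delta_k$ with $|\hat\Delta_k-\Delta_k|\le\ell_k/10\le\hat\ell_k/9$. So the interval $\hat\Delta_k\pm\hat\ell_k/9$ contains $\Delta_k$. Its length is at most $2.1\,\ell_k/9\le\ell_k/3$, so it is a bracket.

We used polynomially many estimates, on sets determined by the cover, so w.h.p.\ they are all accurate. Run \textsc{Filter} on each of the $O(n^{3/2}\log^2n)$ runs, and apply Lemma~\ref{lem:filter}.
\end{proof}

\section{From tree packing to ladders}\label{sec:packing}

This section adapts the argument about interesting paths from \cite{MN20}. We apply it to all near-minimum cuts of an explicitly known graph, so it needs no further access to the input. We use two known results.

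\begin{theorem}[\cite{Kar00}; see \cite{AL21} for this form]\label{thm:karger}
Given a connected weighted graph with $m$ edges, one can compute in $\tO(m)$ time $O(\log n)$ spanning trees such that w.h.p.\ every near-minimum cut 2-respects at least one of them.
\end{theorem}

\begin{theorem}[Heavy-light decomposition \cite{ST83}]\label{thm:hld}
The edges of an $n$-vertex tree can be partitioned, in linear time, into a set $\cP$ of paths such that every path of the tree shares edges with $O(\log n)$ members of $\cP$.
\end{theorem}

\begin{lemma}\label{lem:cover}
For every connected weighted graph $H$ on $V$ there is a family of ladders of total size $O(n\log^2n)$ whose cuts include all near-minimum cuts of $H$. If $H$ has $\tO(n)$ edges, then w.h.p.\ such a family can be computed in polynomial time, using $\tO(n)$ space for both the computation and the output.
\end{lemma}

\begin{proof}
In this proof $C$, $\deg$ and $\lambda$ refer to $H$. By Theorem~\ref{thm:karger} it suffices to fix a spanning tree $T$, and to put the near-minimum cuts that 2-respect $T$ into ladders of total size $O(n\log n)$. A cut is determined by the tree edges that cross it. Each of the $n-1$ cuts crossed by one tree edge gets its own ladder, with $p=q=0$.

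Suppose that distinct edges $e_p,\dots,e_0,f_0,\dots,f_q$ occur in this order on a path of $T$, not necessarily consecutively. Delete them from $T$. Let $S_0$ be the component between $e_0$ and $f_0$, let $A_i$ be the one between $e_{i-1}$ and $e_i$, and let $B_j$ be the one between $f_{j-1}$ and $f_j$. This is a ladder, and $S(i,j)$ is the cut crossed by exactly $e_i$ and $f_j$. We store it as the two lists of edges.

Let $\cP$ be as in Theorem~\ref{thm:hld}. To handle pairs of edges on the same path $P\in\cP$, split $P$ in the middle, form the ladder of the two halves, and recurse on each half. Over all $P$ the total size is $O(n\log n)$.

For the remaining pairs, call two tree edges \emph{partners} if the cut crossed by exactly these two is near-minimum. Fix a tree edge $e$ and a component $X$ of $T-e$. For a partner $f$ of $e$ in the other component, let $Y_f$ be the component of $T-f$ that does not contain $e$. The cut of the pair is $X\cup Y_f$, so by \eqref{eq:probe},
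\[
2C(X,Y_f)\ge\deg(X)+\lambda-\tfrac{17}{16}\lambda\ge\tfrac{15}{16}\deg(X).
\]
Hence $C(X,Y_f)>\deg(X)/3$, and no three of the sets $Y_f$ are pairwise disjoint. These sets form a laminar family, so at most two of them are minimal. It follows that the partners of $e$ on this side lie on two paths of $T$. All partners of $e$ therefore lie on four paths of $T$, and thus on $O(\log n)$ members of $\cP$.

For distinct $P,Q\in\cP$, let $I_{PQ}$ be the set of edges of $P$ that have a partner in $Q$. We have shown that $\sum_{P\ne Q}|I_{PQ}|=O(n\log n)$. Split $P$ at its vertex closest to $Q$, and split $Q$ at its vertex closest to $P$. Either half of $P$ and either half of $Q$ lie one after the other on a path of $T$. So at most four ladders, of total size at most $2(|I_{PQ}|+|I_{QP}|)$, contain the cuts of all pairs in $I_{PQ}\times I_{QP}$.

Partners can be found by evaluating cuts of $H$ one at a time, which gives the time and space bounds.
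\end{proof}

\section{Streaming \& cut-query algorithms}\label{sec:models}

In both models the algorithms are as follows, where a stage is a pass or a round.
\begin{itemize}
\item \emph{Three stages.} Find a cover. Then make the probes of Lemma~\ref{lem:after}. Then probe the listed cuts and output the lightest.
\item \emph{Two stages.} Find a cover and, in the same stage and with independent randomness, make the probes of Lemma~\ref{lem:before}. Then probe the listed cuts and output the lightest.
\end{itemize}
We must show that one stage of cost $\tO(n)$ finds either a cover or a cut of weight zero.

\subsection{Streaming upper bound}

\begin{theorem}[\cite{CKL22}; see also \cite{LMW26}]\label{thm:sparsifier}
For every constant $\varepsilon>0$ there is a one-pass turnstile algorithm, using $\tO(n)$ space and polynomial time, that w.h.p.\ outputs a graph $H$ with $\tO(n)$ edges in which every cut has weight within a factor $1\pm\varepsilon$ of its weight in $G$.
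\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Compute $H$ in the first pass, with $\varepsilon=1/40$. If $H$ is disconnected, any of its components is a cut of weight zero. Otherwise every min-cut of $G$ is near-minimum in $H$, since $41/39<17/16$. Lemma~\ref{lem:cover} then gives a cover.

Each probe is specified by the stored trees, edge lists and seeds, together with $O(\log n)$ further bits. From this description we can decide in polynomial time whether an update affects the probe. Between passes we run \textsc{Filter} on one rotation at a time, in $\tO(n)$ working space. The space bounds follow from Lemmas~\ref{lem:after} and~\ref{lem:before}.
\end{proof}

\subsection{Cut-query upper bound}

We find a cover by running Bor\r{u}vka's algorithm on linear sketches, following Ahn, Guha and McGregor \cite{AGM12}. As usual in this model, computation between queries is free.

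\begin{theorem}[$\ell_1$ estimation \cite{Ind06,KNW10} and $\ell_1$ sampling \cite{JST11}]\label{thm:l1}
Fix constants $\varepsilon,c>0$. For integer vectors $g$ whose dimension and entries are bounded by $n^{O(1)}$, there are random linear sketches with polylogarithmically many rows, and integer coefficients of polylogarithmic length, that do the following.
\begin{enumerate}
\item Estimate $\|g\|_1$ within a factor $1\pm\varepsilon$ with probability at least $2/3$.
\item For $g\ne0$, output a coordinate with probability at least $1-n^{-c}$, where each coordinate $e$ is output with probability at most $2|g_e|/\|g\|_1+n^{-c}$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:qcover}
One round of $\tO(n)$ cut queries w.h.p.\ yields a cover or a cut of weight zero.
\end{lemma}

\begin{proof}
Order the vertices. For $u\in V$ define a vector $g^u$ indexed by pairs of vertices. Its entry at $\{u,v\}$ is $w(u,v)$ if $u<v$ and $-w(u,v)$ if $u>v$, and its other entries are zero. Then $g^X=\sum_{u\in X}g^u$ is supported on the edges that cross $X$, and $\|g^X\|_1=\deg(X)$. By binary expansion, a linear form in $g^u$ with $b$-bit coefficients is a combination of $O(b)$ probes $C(u,\cdot)$. So one round of $\tO(n)$ queries gives polylogarithmically many independent copies of both sketches of every $g^u$, and by linearity of every $g^X$.

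Start with singleton components and run $t=\lceil\log n\rceil$ phases, each with fresh copies of the sketches. In a phase, we test w.h.p.\ whether some component $X\ne V$ has $\deg(X)=0$, and if so we output it. Otherwise each component $X\ne V$ samples a crossing edge, and we add a maximal subset of these edges that keeps the current graph a forest. The number of components at least halves in each phase until it is one. So w.h.p.\ we end with a cut of weight zero or with a spanning tree of $G$. Assume from now on that $G$ is connected.

Let $F$ be the edge set of a fixed min-cut. Since $\deg(X)\ge\lambda$, a component $X$ samples an edge of $F$ with probability at most $\frac2\lambda\sum_{e\in F}|g^X_e|+n^{2-c}$. Each edge leaves at most two components. Hence, for large $c$, a phase samples at most $5$ edges of $F$ in expectation. By Markov's inequality, with probability at least $1/3$ we obtain a spanning tree with at most $10t$ edges in $F$. Build $O(\log n)$ trees independently, and let $\cF_0$ be the family of cuts crossed by at most $10t$ edges of one of them. Then $|\cF_0|=n^{O(\log n)}$, and w.h.p.\ $\cF_0$ contains a min-cut.

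Take $\varepsilon=1/80$. The median of $O(\log^2n)$ fresh norm estimates is w.h.p.\ accurate for all cuts of $\cF_0$ at once. Let $\cF\subseteq\cF_0$ consist of the cuts whose estimate is at most $81/79$ times the smallest estimate. Then $\cF$ contains a min-cut, and all its members have weight at most $(81/79)^2\lambda<\frac{17}{16}\lambda$. By exhaustive search, find a family of ladders of least total size whose cuts include $\cF$. Lemma~\ref{lem:cover}, applied to $G$, shows that this size is $O(n\log^2n)$.
\end{proof}

This proves the upper bounds of Theorem~\ref{thm:query} for two and three rounds. In one round, $O(n^2)$ queries determine the whole graph by \eqref{eq:probe}.

\section{Lower bound for two passes}\label{sec:lower}

\subsection{Encoding a matrix and hiding an index}

\begin{lemma}\label{lem:gadget}
For every matrix $Z\in\{0,\dots,R-1\}^{a\times b}$ there is a graph $\Gamma(Z)$ on vertices $p_0,\dots,p_a$, $q_0,\dots,q_b$, with positive integer weights of total $\mu=2R(a+1)(b+1)$, that has the following property. For $i\in[a]$ and $j\in[b]$, the cut $P(i,j)=\{p_k:k<i\}\cup\{q_l:l<j\}$ has weight $2\phi(i,j)+2Z_{ij}$, where
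\[
\phi(i,j)=R\,\big(i(b+1-j)+j(a+1-i)\big).
\]
In particular, $2\phi(i,j)+2Z_{ij}\le\mu$.
\end{lemma}

\begin{proof}
Extend $Z$ by zeros. For $0\le k\le a$ and $0\le l\le b$, put $D_{kl}=Z_{k+1,l+1}-Z_{k,l+1}-Z_{k+1,l}+Z_{kl}$, and give the edge $p_kq_l$ weight $2R-D_{kl}\ge2$. By telescoping, every row and column of $D$ sums to zero, and $\sum_{k<i,\,l<j}D_{kl}=Z_{ij}$. So $D$ sums to $-Z_{ij}$ on each of the two blocks $\{k<i,\ l\ge j\}$ and $\{k\ge i,\ l<j\}$. These blocks are exactly the edges that cross $P(i,j)$.
\end{proof}

We call $R$ the \emph{range} of $\Gamma(Z)$. A \emph{random pointed subset} $(I,i^*)$ of $[m]$ is drawn as follows. Choose $|I|$ uniformly from $[m]$, then $I$ uniformly among the subsets of that size, and then $i^*$ uniformly from $I$.

The next lemma says that a short summary of a random table cannot detect a change to one entry in a random part of a random row. With $I=[m]$ this would fail, since the row sums detect such a change. The proof is the standard chain-rule argument along a random order.

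\begin{lemma}\label{lem:hide}
Let $y$ be uniform in $\{0,\dots,R-1\}^{Q\times m}$, let $\sigma$ be uniform in $[Q]$, let $(I,i^*)$ be a random pointed subset of $[m]$, and let $\xi$ be any random variable. Assume that these four are independent. Let $\Pi$ be an $s$-bit function of $(y,\xi)$, and put
\[
\Lambda=\big(\xi,\Pi,\sigma,I,i^*,(y_{\sigma i})_{i\in I\setminus\{i^*\}}\big).
\]
Let $\delta$ be a function of $\Lambda$ with integer values in $[0,\eta R]$. Then the total variation distance between $(\Lambda,y_{\sigma i^*})$ and $(\Lambda,y_{\sigma i^*}+\delta)$ is at most $\eta+2\sqrt{s/(Qm)}$.
\end{lemma}

\begin{proof}
Generate the pointed subset from a uniform permutation $\pi$ of $[m]$ and a uniform $k\in[m]$, by setting $I=\pi([k])$ and $i^*=\pi(k)$. Let $\Lambda'=(\xi,\sigma,\pi,k,y_{\sigma\pi(1)},\dots,y_{\sigma\pi(k-1)})$. The entry $y_{\sigma i^*}$ is uniform and independent of $\Lambda'$, and $\Lambda$ is a function of $(\Lambda',\Pi)$. Write $\MI$ for mutual information and $y_a$ for row $a$ of $y$. Then
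\[
\MI(y_{\sigma i^*};\Lambda)\le\MI(y_{\sigma i^*};\Pi\mid\Lambda')
=\frac1{Qm}\sum_{a=1}^Q\MI(y_a;\Pi\mid\xi)
\le\frac{\MI(y;\Pi\mid\xi)}{Qm}\le\frac{s}{Qm}.
\]
The equality is the chain rule over $k$. The inequality after it holds because the rows are independent given $\xi$.

Let $u$ be uniform in $\{0,\dots,R-1\}$ and independent of $\Lambda$. By Pinsker's inequality, $(\Lambda,y_{\sigma i^*})$ is within distance $\sqrt{s/(Qm)}$ of $(\Lambda,u)$. The same holds after adding $\delta$ to the last coordinate of both. Finally, $(\Lambda,u)$ and $(\Lambda,u+\delta)$ are within distance $\eta$.
\end{proof}

\subsection{The hard distribution}

Let $n$ be large, and set $N=\lfloor\sqrt n/3\rfloor$ and $M=N^2$. The stream has three parts, which belong to Alice, Bob and Charlie in this order. All random choices below are independent.

\paragraph{Alice.}
She holds a uniform $x\in\{0,1\}^{N\times M}$ and inserts $\Gamma(x)$, with range $2$. Write $\mu_x$ and $\phi_x$ for its parameters in Lemma~\ref{lem:gadget}.

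\paragraph{Bob.}
He inserts the following graphs, each on its own new vertices.
\begin{itemize}
\item He holds a uniform $z\in\{0,\dots,R_z-1\}^{N\times M}$, where $R_z=N\mu_x$. Let $z'$ be the $M\times(M+N)$ matrix with $z'_{j,j+t}=z_{tj}$ for $t\in[N]$ and $j\in[M]$, and with zeros elsewhere. The \emph{column gadget} is $\Gamma(z')$, with range $R_z$ and parameters $\mu_z,\phi_z$.
\item He holds a uniform table $y$ with entries in $\{0,\dots,R_y-1\}$, where $R_y=3N\mu_z$. Its rows are indexed by $[N]^2$ and its columns by $[N]$, so column $i$ is an $N\times N$ matrix $y^{(i)}$. For $i\in[N]$, \emph{row gadget $i$} is $\Gamma(y^{(i)})$, with range $R_y$ and parameters $\mu_y,\phi_y$.
\end{itemize}
Each of $x$, $y$ and $z$ has $N^3$ entries. The parameters depend only on $N$, and they satisfy $\mu_z\ge2\mu_x$ and $\mu_y\ge6\mu_z$.

\paragraph{Charlie.}
Draw $\sigma\in[N]^2$ and $\tau\in[N]$ uniformly. Draw random pointed subsets $(I,i^*)$ of $[N]$ and $(J,j^*)$ of $[M]$. Define the shifts
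\[
\delta_y=2\mu_z+\phi_x(i^*,j^*)\le 2\mu_z+\mu_x/2\le R_y/N,\qquad \delta_z=\mu_x=R_z/N .
\]
For $i\in I$ and $j\in J$, put
\[
\hat y_i=y_{\sigma i}+\delta_y\mathbf 1[i=i^*],\qquad \hat z_j=z_{\tau j}+\delta_z\mathbf 1[j=j^*].
\]
Charlie's edges are a function of $\chi=(\sigma,I,\hat y,\tau,J,\hat z)$ alone. Let $K=3\mu_y$ and $\theta=2K-4\mu_z-2\mu_x$. To \emph{tie} two vertices means to join them by an edge of weight $2K$. Charlie does the following.
\begin{enumerate}
\item On new vertices he builds a cycle from two paths $\alpha_0,\dots,\alpha_N$ and $\beta_0,\dots,\beta_M$, where $\alpha_0=\beta_0$ and $\alpha_N=\beta_M$. Let $e_i=\alpha_{i-1}\alpha_i$ and $f_j=\beta_{j-1}\beta_j$. For $i\in I$ and $j\in J$ he sets
\[
w(e_i)=K-2\phi_y(\sigma)-2\hat y_i,\qquad w(f_j)=K-2\phi_z(j,j+\tau)-2\hat z_j .
\]
The other cycle edges have weight $2K$.
\item In Alice's graph he ties $p_k$ to $\alpha_k$ and $q_l$ to $\beta_l$.
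\item In the column gadget he ties $p_k$ to $\beta_k$ and $q_l$ to $\beta_{\min(M,\max(0,l-\tau))}$.
\item In row gadget $i$ he ties the vertices of $P(\sigma)$ to $\alpha_{i-1}$, and the other vertices to $\alpha_i$.
\item He joins a new vertex $o$ to $\alpha_0$ by an edge of weight $\theta+1$. So far there are $6N^2+5N+5\le n$ vertices. He ties all remaining vertices to $\alpha_0$.
\end{enumerate}
By Lemma~\ref{lem:gadget}, $w(e_i)\ge K-\mu_y-6\mu_z>0$ and $w(f_j)\ge K-\mu_z-2\mu_x\ge K-2\mu_z$. All weights are $O(N^{11})$, hence at most $n^6$, and no pair of vertices is joined twice.

Call this distribution $\cD$. Let $\cD_0$ be the same experiment with both shifts set to zero. It also produces valid input graphs.

\begin{claim}\label{clm:mincut}
Under $\cD$, if $x_{i^*j^*}=0$ then $\lambda=\theta$ and $\{o\}$ is not a min-cut. If $x_{i^*j^*}=1$ then $\lambda=\theta+1$ and $\{o\}$ is the only min-cut.
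\end{claim}

\begin{proof}
The cut $\{o\}$ has weight $\theta+1<2K$, and any other cut crossed by $o\alpha_0$ is heavier. So consider a cut crossed neither by this edge nor by an edge of weight $2K$. It is determined by the cycle edges that cross it. There are at least two of these, and they have the form $e_i$ with $i\in I$ or $f_j$ with $j\in J$.

If $e_i$ crosses the cut, then row gadget $i$ is cut along $P(\sigma)$. The edge and the gadget together contribute $K-2\delta_y\mathbf 1[i=i^*]$. There are three cases.
\begin{itemize}
\item Two cycle edges other than $e_{i^*}$ cross the cut. Its weight is at least $2(K-2\mu_z)=\theta+2\mu_x$.
\item The crossing cycle edges are $e_{i^*}$ and one other $e_i$. The weight is at least $2K-2\delta_y\ge\theta+\mu_x$.
\item The crossing cycle edges are $e_{i^*}$ and one $f_j$. Then the column gadget is cut along $P(j,j+\tau)$, Alice's graph is cut along $P(i^*,j)$, and no other row gadget is cut. The weight is exactly
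\[
(K-2\delta_y)+\big(K-2\delta_z\mathbf 1[j=j^*]\big)+2\phi_x(i^*,j)+2x_{i^*j}.
\]
This is at least $\theta+\mu_x$ if $j\ne j^*$, and it equals $\theta+2x_{i^*j^*}$ if $j=j^*$.
\end{itemize}
The claim follows because $\mu_x>2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

Consider a two-pass algorithm with $s$ bits of memory. By Claim~\ref{clm:mincut}, a min-cut or its weight determines $x_{i^*j^*}$. After fixing the random bits, we have a deterministic algorithm that outputs $x_{i^*j^*}$ with probability at least $2/3$ under $\cD$.

Let $\Pi_1,\Pi_2,\Pi_3$ be its memory states after the three parts of the stream in the first pass. Let $\Pi_4$ be its state after Alice's part in the second pass, and let $\Pi=(\Pi_1,\dots,\Pi_4)$. Let $\rho$ denote all random choices other than $x$. The output is a function of $(\Pi,\rho)$.

\paragraph{Step 1. The advantage is bounded by a bias.}
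For a value $\pi=(\pi_1,\dots,\pi_4)$ of $\Pi$, let $\mathcal X_\pi$ be the set of matrices $x$ whose edges take the initial state to $\pi_1$ in the first pass, and take $\pi_3$ to $\pi_4$ in the second. The event $\Pi=\pi$ is the conjunction of $x\in\mathcal X_\pi$ and a condition on $\rho$. So under both $\cD$ and $\cD_0$, the matrix $x$ is uniform in $\mathcal X_\Pi$ given $(\Pi,\rho)$. Define
\[
\bias(\pi,i,j)=\Big|\Pr_{x\in\mathcal X_\pi}[x_{ij}=1]-\tfrac12\Big|\in\big[0,\tfrac12\big].
\]
Then
\begin{equation}\label{eq:adv}
\tfrac23\le\tfrac12+\E_{\cD}\,\bias(\Pi,i^*,j^*).
\end{equation}

\paragraph{Step 2. Removing the shifts.}
The triple $(\Pi,i^*,j^*)$ is a fixed function of $\Psi=(x,\Pi_2,\chi,i^*,j^*)$, and $\Pi_2$ is an $s$-bit function of $(x,y,z)$. Apply Lemma~\ref{lem:hide} to the table $y$ and the state $\Pi_2$, with $\xi=(x,z,\tau,J,j^*)$ and $\delta=\delta_y$. Here $\delta_y$ is a function of $\Lambda$, and $\Psi$ is a function of $(\Lambda,\hat y_{i^*})$. So setting $\delta_y$ to zero moves the distribution of $\Psi$ by at most $1/N+2\sqrt{s/N^3}$. Then apply the lemma to the table $z$, with $\xi=(x,y,\sigma,I,i^*)$, to set $\delta_z$ to zero at the same cost. Hence
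\begin{equation}\label{eq:hybrid}
\E_{\cD}\,\bias(\Pi,i^*,j^*)\le\E_{\cD_0}\,\bias(\Pi,i^*,j^*)+2/N+4\sqrt{s/N^3}.
\end{equation}

\paragraph{Step 3. Without shifts the bias is small.}
A bit with bias $b$ has entropy at most $1-b^2$. By subadditivity of entropy, $\sum_{i,j}\bias(\pi,i,j)^2\le N^3-\log|\mathcal X_\pi|$. Therefore
\[
\E_{\cD_0}\sum_{i,j}\bias(\Pi,i,j)^2\le\MI_{\cD_0}(x;\Pi)\le4s.
\]
Under $\cD_0$ the stream, and hence $\Pi$, is determined by $(x,y,z,\sigma,\tau,I,J)$. Given these variables, $(i^*,j^*)$ is uniform in $I\times J$. Let $\mathcal E$ be the event that $|I|>N/20$ and $|J|>M/20$. It fails with probability at most $1/10$, and
\[
\E_{\cD_0}\big[\mathbf 1_{\mathcal E}\cdot\bias(\Pi,i^*,j^*)^2\big]\le\frac{400}{N^3}\cdot4s .
\]
By the Cauchy--Schwarz inequality, $\E_{\cD_0}\,\bias(\Pi,i^*,j^*)\le\frac1{20}+40\sqrt{s/N^3}$.

Combining this with \eqref{eq:adv} and \eqref{eq:hybrid} gives
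\[
\tfrac16\le\tfrac1{20}+2/N+44\sqrt{s/N^3}.
\]
Thus $s=\Omega(N^3)=\Omega(n^{3/2})$. \qed

\subsection{Cut-query lower bounds}

Fix the random bits of an algorithm that makes $q$ cut queries in $r$ rounds. Its queries are determined by the earlier answers, so $r$ passes and $O(q\log n)$ bits of memory simulate it. The proof of Theorem~\ref{thm:lower} puts no restriction on computation. It therefore gives $q=\Omega(n^{3/2}/\log n)$ for two rounds.

For one round, the one-pass bound of \cite{Zel11} gives $q=\Omega(n^2/\log n)$ in the same way. For any number of rounds, $q=\tilde\Omega(n)$ follows from the communication complexity of connectivity, as noted in \cite{RSW18,MN20}. This completes the proof of Theorem~\ref{thm:query}.

\section{Open problems}\label{sec:open}

We have not optimized logarithmic factors. For simple graphs, $O(n\log n)$ bits suffice in two passes over an insertion-only stream \cite{AD21}. Can weighted graphs be handled with that much space in a constant number of passes?

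Our hard instances use weights of order $n^{11/2}$, while unit weights without parallel edges allow two passes with $\tO(n)$ space. It would be interesting to know how the two-pass complexity depends on $w_{\max}$ between these cases.

Finally, Lemma~\ref{lem:octagon} uses the fact that $\lambda$ is a lower bound on every cut. Our method therefore does not find the lightest cut that 2-respects a prescribed tree when that cut is not a global minimum. We leave the pass complexity of that problem open.

\appendix
\section{Proofs of Lemmas~\ref{lem:prefix} and~\ref{lem:tail}}\label{app:sketch}

All hash functions below are pairwise independent, and all random signs are four-wise independent.

\begin{proof}[Proof of Lemma~\ref{lem:prefix}]
This is the range-query sketch of \cite{CM05}. One subset sum gives $\|v\|_1$. The dyadic intervals of coordinates form at most $D=\lceil\log n\rceil+1$ levels. Hash the intervals of each level into $12D$ buckets, and take the sum of $v$ over each bucket.

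The bucket of an interval never underestimates the sum over that interval. By Markov's inequality, with probability at least $1/2$ it overestimates by at most $\|v\|_1/(6D)$. The minimum over $O(\log n)$ repetitions has this accuracy for all intervals w.h.p. Every prefix is a disjoint union of at most $D$ dyadic intervals, so we overestimate its sum by an amount between $0$ and $\|v\|_1/6$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tail}]
Let $d=\lceil\sqrt n\rceil$, $b=400d$ and $\tau=v(V\setminus Y)$. If $b\ge n$, read every coordinate. Otherwise we first approximate the large coordinates and then estimate the residual.

Hash $V$ into $b$ buckets and take the bucket sums. Fix a coordinate $u$. Its bucket contains an element of $Y\setminus\{u\}$ with probability at most $d/b$. The other elements of its bucket outside $Y$ contribute more than $4\tau/b$ with probability at most $1/4$. Taking the minimum over $O(\log n)$ repetitions, w.h.p.\ we obtain $\hat v$ with $v_u\le\hat v_u\le v_u+4\tau/b$ for all $u$.

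Let $\tilde v$ keep the $b$ largest coordinates of $\hat v$ and be zero elsewhere, and let $r=v-\tilde v$. At least $b-d$ of the kept coordinates lie outside $Y$. One of them has $v_u\le\tau/(b-d)\le2\tau/b$, and hence $\hat v_u\le6\tau/b$. So every discarded coordinate has $v_u\le\hat v_u\le6\tau/b$, and $\|r\|_\infty\le6\tau/b$. Now sum separately over the kept coordinates, the discarded ones outside $Y$, and the discarded ones in $Y$. This gives $\|r\|_1\le4\tau+\tau+6d\tau/b\le6\tau$. Therefore $\|r\|_2^2\le36\tau^2/b$.

Let $\Phi$ be an independent CountSketch matrix with $b$ rows, so that each column has one random sign in a hashed row. Each entry of $\Phi v$ is the difference of two subset sums, and from $\Phi v$ we can compute $\Phi r$. The estimator $\tilde v(X)+\langle\Phi r,\Phi\mathbf 1_X\rangle$ has mean $v(X)$. Its variance is at most
\[
\frac2b\,\|r\|_2^2\,|X|\le\frac{72\tau^2n}{b^2}\le0.18\,(\tau/20)^2 .
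\]
By Chebyshev's inequality, the median over $O(\log n)$ independent choices of $\Phi$ is w.h.p.\ within $\tau/20$ of $v(X)$.
\end{proof}

\end{document}
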